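\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\paragraph#1{\medskip\noindent\textbf{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Zoom}{\textsc{Zoom}}
\newcommand{\Refresh}{\textsc{Refresh}}
\newcommand{\Run}{\textsc{Run}}
\title{The Discrete Fr\'echet Distance with One-Sided Shortcuts:\\
Nearly Tight Deterministic Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be sequences with $N$ points in total. Whether their
\emph{discrete Fr\'echet distance with one-sided shortcuts} is at most a given
value can be decided in $O(N)$ time. For computing the distance between planar
sequences, Ben Avraham, Filtser, Kaplan, Katz and Sharir gave a randomized
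$O(N^{6/5+\varepsilon})$-time algorithm, which Chan and Huang improved to
$\tilde O(N^{8/7})$. We compute it deterministically in
$O(N\log^2N/\log\log N)$ time and $O(N)$ space, in any metric space with
constant-time distance evaluation.

We also show that both logarithmic factors are needed. In general metric
spaces, every deterministic algorithm must evaluate
$N\log^2N/(\log\log N)^{O(1)}$ distances in the worst case. The deterministic
complexity of the problem in this setting is therefore $N(\log N)^{2+o(1)}$.
\end{abstract}

\section{Introduction}

Two frogs, tied together by a leash, travel forward along the sequences
$P=(p_0,\ldots,p_{m-1})$ and $Q=(q_0,\ldots,q_{n-1})$, one jumping at a time.
The frog on $Q$ has to land on every point. The frog on $P$ may leave points
out, which lets it ignore outliers. The length of the shortest leash with which
both frogs get from the first points to the last ones is the \emph{discrete
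Fr\'echet distance with one-sided shortcuts} (one-sided DFDS), denoted
$\delta^-(P,Q)$. Put $N=m+n$.

Ben Avraham et al.~\cite{BFKKS} introduced this distance and showed that a
greedy procedure decides in $O(N)$ time whether $\delta^-(P,Q)\le\delta$.
Finding the optimal $\delta$ is harder. The procedure is sequential, so
parametric search~\cite{Meg} is slow, and selecting among the $mn$ distances is
expensive even in the plane. Their planar algorithm takes
$O(N^{6/5+\varepsilon})$ expected time, and they asked how far the gap between
decision and optimization can be reduced.

\paragraph{Our results.}
We answer this question, up to a power of $\log\log N$, for deterministic
algorithms in general metric spaces.

In Section~\ref{sec:opt} we compute $\delta^-(P,Q)$ in
$O(N\log^2N/\log\log N)$ time and linear space (Theorem~\ref{thm:upper}). The
algorithm only compares distances with each other. It applies in the plane, in
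any fixed dimension, and even to dissimilarities that violate the triangle
inequality. The only structure it uses is that the staircases traced by the
decision procedure for different values of $\delta$ never cross. We maintain an
interval containing the optimum, and measure progress by how close together the
staircases of its endpoints are. A recursive procedure cuts the interval into a
few pieces, \emph{each} of which makes progress, so the recursion never needs
to know where the optimum is.

In Section~\ref{sec:lower} we show that a deterministic algorithm which accesses
a metric space through distance queries needs
$\Omega(N\log^2N/(\log\log N)^{23})$ of them (Theorem~\ref{thm:lower}), however
much other computation it performs. In particular, neither $O(N)$ nor
$O(N\log N)$ time is possible in this model. The lower bound does not cover
randomized algorithms, or algorithms that use the coordinates of planar points.

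\paragraph{Background.}
Shortcuts were introduced, for the continuous Fr\'echet distance, by Driemel and
Har-Peled~\cite{DH}. The method of~\cite{BFKKS}, now called
\emph{shrink-and-bifurcate}, first finds an interval with few critical distances
and then simulates the decision procedure along many branches at once. It was
extended to semi-algebraic distances by Katz and Sharir~\cite{KS}, and has been
applied to reverse shortest paths and bottleneck paths~\cite{KKSS,KSS}. For the
one-sided DFDS in the plane, Wang and Zhao~\cite{WZ} replaced the factor
$N^\varepsilon$ by a polylogarithmic one. Chan and Huang~\cite{CH} then obtained
$\tilde O(N^{8/7})$, the best published bound that we know of. Both algorithms
are randomized and rely on planar range searching.

We take the decision procedure from~\cite{BFKKS}, together with the idea of
advancing its simulation before the comparisons are resolved. Accelerated
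searches over a greedy decision procedure are also known for path
partitioning~\cite{FZ,HNC}, and the same staircase walk is the basic test for
finding a strict saddlepoint of a matrix~\cite{Dal}. Both of those problems have
deterministic linear-time algorithms~\cite{FZ,Dal}, in contrast with our lower
bound.

\section{Preliminaries}

Logarithms are binary. We work on the real RAM and assume that
$\dist(p_i,q_j)\ge0$ can be evaluated in constant time. A position $(p_i,q_j)$
is \emph{valid} for $\delta$ if $\dist(p_i,q_j)\le\delta$. A move leads from
$(p_i,q_j)$ to $(p_i,q_{j+1})$, or to $(p_k,q_j)$ with $k>i$. Then
$\delta^-(P,Q)$ is the least $\delta$ for which some sequence of moves leads
from $(p_0,q_0)$ to $(p_{m-1},q_{n-1})$ through valid positions only. The case
$n=1$ is trivial, so assume $n\ge2$.

For a matrix $A$ with rows $0,\ldots,m-1$ and columns $0,\ldots,n'-1$, define
\[
\theta(A)=\min_{i_0\le i_1\le\cdots\le i_{n'-1}}\ \max_j A_{i_j,j}.
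\]
Take $n'=n-1$ and $A_{i,j}=\max\{\dist(p_i,q_j),\dist(p_i,q_{j+1})\}$. Reading
$p_{i_j}$ as the place of the $P$-frog while the $Q$-frog jumps from $q_j$ to
$q_{j+1}$, we get
\begin{equation}\label{eq:matrix}
\delta^-(P,Q)=\max\{\dist(p_0,q_0),\ \dist(p_{m-1},q_{n-1}),\ \theta(A)\}.
\end{equation}
It therefore suffices to compute $\theta=\theta(A)$.

\section{The decision procedure as a monotone walk}

The \emph{walk} at $\delta$ starts at $(0,0)$. From $(i,j)$ it moves to
$(i,j+1)$ if $A_{i,j}\le\delta$, and to $(i+1,j)$ otherwise. It \emph{succeeds}
if it reaches column $n'$ before row $m$. As shown in~\cite{BFKKS}, this happens
if and only if $\theta\le\delta$. Indeed, a successful walk supplies the indices
$i_j$. Conversely, given such indices, induction shows that the walk leaves
column $j$ in a row no later than $i_j$.

Once the walk leaves the matrix, we let it go straight to $(m,n')$. Let
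$x_t(\delta)$ be its column after $t$ steps, for $0\le t\le m+n'$. Success means
that $x_{m+n'-1}(\delta)=n'$. Each $x_t$ is nondecreasing in $\delta$: two walks
can only change order from a common position, and there they read the same
entry. We write $x_t(b^-)$ for the limit from the left, which is computed by
using strict comparisons.

For an interval $I=[a,b)$, put $g_t(I)=x_t(b^-)-x_t(a)$. If $J_1,J_2,\ldots$ are
disjoint subintervals of $I$, then monotonicity gives
\begin{equation}\label{eq:add}
\sum_i g_t(J_i)\le g_t(I).
\end{equation}
A time $t$ is \emph{open} for $I$ if $g_t(I)>0$. The \emph{window} of size $H$
for $I$ is the list $W$ of the first $H$ open times, each stored with $g_t(I)$
and $x_{t-1}(a)$.

Given $W$ and a subinterval $J\subseteq I$, we can follow the two extreme walks
of $J$ through $W$ in $O(H)$ time. The reason is that, for $t\in W$, either
$t-1$ is the preceding time of $W$, or all walks of $I$ are in the stored column
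at time $t-1$. This yields $g_t(J)$ for all $t\in W$. The times of $W$ that are
open for $J$ form a window for $J$.

\section{One-sided DFDS optimization via interval splitting}\label{sec:opt}

Let $h\ge8$ be a power of two with $h=\Theta(\log^{1/3}N)$, and put
$\Lambda=\log(h/2)$. For a set $X$ of times, define the potential
\[
\Phi_X(I)=\sum_{t\in X}\log\bigl(1+h\,g_t(I)\bigr),
\]
and write $\Phi$ when $X$ consists of all times. No term increases when $I$
shrinks. The potential is used only in the analysis.

\subsection{Splitting an interval}

The procedure $\Split(I,W)$ receives a window of size $H=4^k$ for $I$. It
returns a partition of $I$ into intervals, called \emph{pieces}, and a
\emph{credit} $c$, such that $\Phi_W(J)\le\Phi_W(I)-c$ for every piece $J$.

If $H=1$, all walks of $I=[a,b)$ read the same entry $v$ in the step that ends
at the first open time, and $a<v<b$. We return $[a,v)$ and $[v,b)$, with credit
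$\Lambda/2$.

Otherwise, let $W_1$ and $W_2$ be the first and second halves of $W$. The
\emph{share} of $J\subseteq I$ is the average of $g_t(J)/g_t(I)$ over
$t\in W_2$. By~\eqref{eq:add}, the shares of disjoint intervals sum to at most
$1$. Call $J$ \emph{thin} if its share is at most $1/h$, and \emph{heavy} if its
share exceeds $1-1/h$. Start with $J=I$ and $s=0$, and repeat the following.
\begin{enumerate}
\item If $s\ge H\Lambda/4$, or fewer than $H/4$ times of $W_1$ are open for $J$,
return $J$ and the at most two components of $I\setminus J$, with credit
$\max\{s,H\Lambda/4\}$.
\item Call $\Split$ on $J$ and its window of size $H/4$. Add the returned credit
to $s$, and compute the shares of the returned pieces.
\item If one of these pieces is heavy, make it the new $J$ and go to Step~1.
Otherwise, scan these pieces and the components of $I\setminus J$ from left to
right, merging each into its predecessor if their union is thin. Return the
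resulting partition, with credit $s+H/(4h)$.
\end{enumerate}

\subsection{The overall optimization algorithm}

We maintain an interval $I$ containing $\theta$, initially $[0,\infty)$, and the
window of all its open times. While this window is nonempty, let $H$ be the
largest power of four not exceeding its size, and call $\Split$ with its first
$H$ times. Replace $I$ by the first piece $[a,b)$ for which the walk at $b^-$
succeeds; this is the piece that contains $\theta$. When no time is open, all
walks of $I$ coincide with the successful walk at $\theta$. Hence
$\theta=\min I$.

\begin{theorem}\label{thm:upper}
Given sequences $P$ and $Q$ with $N$ points in total, and constant-time access
to their distances, $\delta^-(P,Q)$ can be computed deterministically in
$O(N\log^2N/\log\log N)$ time and $O(N)$ space.
\end{theorem}

\subsection{Analysis and correctness}

\begin{lemma}\label{lem:credit}
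$\Split(I,W)$ returns at most $2h$ pieces and a credit $0<c\le H\Lambda/2$.
Every piece $J$ satisfies $\Phi_W(J)\le\Phi_W(I)-c$.
\end{lemma}
\begin{proof}
For $g\ge1$ and $0\le\rho\le1$, the ratio $(1+h\rho g)/(1+hg)$ is at most
$\rho+1/h$, and at most $1-(1-\rho)/2$. So when $g_t$ shrinks to $\rho g_t$, its
term in the potential drops by at least
\begin{equation}\label{eq:drop}
\max\{-\log(\rho+1/h),\ (1-\rho)/2\}.
\end{equation}
In particular, a time that ceases to be open contributes a drop of at least
$\Lambda$. This settles the case $H=1$.

Let $H>1$. By~\eqref{eq:drop} and Jensen's inequality, passing from $I$ to a thin
interval lowers $\Phi_{W_2}$ by at least $H\Lambda/2$. Passing to an interval
that is not heavy lowers it by at least $H/(4h)$.

Each recursive credit is at most $H\Lambda/8$, so $s\le3H\Lambda/8$ throughout,
and $c\le H\Lambda/2$. Hence thin pieces satisfy the claim. The interval $J$ is
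always heavy, so the components of $I\setminus J$ are thin.

The recursive windows lie in $W_1$. By induction,
$\Phi_{W_1}\le\Phi_{W_1}(I)-s$ holds for $J$ in Step~1, and for all the pieces
obtained in Step~2. If more than $H/4$ times of $W_1$ are not open for $J$, the
drop is also at least $H\Lambda/4$. This justifies the credit in Step~1. A piece
returned in Step~3 is either thin or a non-heavy piece from Step~2. In the
latter case we add its drops on $W_1$ and on $W_2$. Finally, after the merging
no two adjacent pieces have a thin union, so there are at most $2h$ pieces.
\end{proof}

Choose a constant $C$ such that a call spends at most $CH(1+\sum_i r_i)$ time
outside its recursive calls, where $r_i$ is the number of pieces returned by the
$i$th of them. Put $\gamma_k=36Ch^2+52Ck/\Lambda$.

\begin{lemma}\label{lem:time}
If a call with $H=4^k$ returns $r$ pieces and credit $c$, then its running time
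is at most $\gamma_kc-4CrH$.
\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k>0$, the $i$th recursive call leaves a reserve of
$Cr_iH$, so the running time is at most $\gamma_{k-1}s+CH$. If we return in
Step~1, then $r\le3$, $c\ge s$, and
$CH+4CrH\le13CH\le(\gamma_k-\gamma_{k-1})c$. If we return in Step~3, then
$CH+4CrH\le9ChH\le\gamma_{k-1}(c-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In an iteration of the overall algorithm, selecting the piece and updating the
window takes $O(rH)$ time, since fewer than $4H$ times are open. By the two
lemmas, the iteration takes $O(\gamma_kc)$ time and lowers $\Phi$ by at least
$c$. We have $\gamma_k=O(\log N/\log\log N)$, and initially $\Phi=O(N\log N)$.
This gives the time bound. Each active call stores $O(H+h)$ words, which is
$O(N)$ in total.
\end{proof}

\section{A lower bound for deterministic algorithms}\label{sec:lower}

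We describe an adversary that maintains an interval of values of $\delta$, the
\emph{gap}, for which the outcome of the walk is still undecided. From time to
time it sets the lower part of the gap aside and continues with the upper part.
Unless the algorithm then spends many queries looking far ahead, the adversary
returns to the lower part, and the work done in between is wasted. This happens
at almost $\log N$ nested scales, and the waste compounds.

The difficulty is that the algorithm may query anywhere. We must ensure that
queries far ahead neither fix the walk there nor serve many scales at once. They
are absorbed by local adversaries, the \emph{guards} of
Section~\ref{sec:guard}. Section~\ref{sec:zoom} arranges the guards and explains
how to renew them, and Section~\ref{sec:adv} gives the overall strategy.

\paragraph{Parameters.}
Let $T$ be a large power of two and $L=\log T$. Take powers of two
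$\lambda=\Theta(\log L)$ and $K=\Theta(L/\lambda^2)$, and put
\[
s=\frac K\lambda,\quad d=\frac K{\lambda^4},\quad f=\frac K{\lambda^6},\quad
B=K^6,\quad E=\lambda^4B,\quad F=K^8,\quad R=K^{16}.
\]
Let $r_{d+1}=fT$, and let $r_k=r_{k+1}/F=2^{j_k}$ for $0\le k\le d$. Then
$L-j_0=O(K/\lambda^3)$. A quantity is \emph{negligible} if it is $T^{o(1)}$.
Both $K^{O(K)}$ and $T/r_0$ are negligible.

\subsection{Tables, pins and switches}

A \emph{table} has $M=2T^2$ steps, numbered from $0$. For each step and each
integer \emph{lane} it has a cell with a value in $[1,2]$. A \emph{walker} with
parameter $\delta\in(1,2)$ starts in lane $0$. At an even step it moves one lane
to the right if its cell has value at most $\delta$, and stays otherwise. At an
odd step it stays if the value is at most $\delta$, and moves one lane to the
left otherwise. A cell is \emph{idle} if it holds $2$ at an even step or $1$ at
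an odd step. A pair of tables \emph{accepts} $\delta$ if the final lanes of its
two walkers have a nonnegative sum.

\begin{lemma}\label{lem:reduce}
For every pair of tables there are sequences $P,Q$ of $\Theta(T^2)$ points in a
metric space, such that $\delta\in(1,2)$ is accepted if and only if
$\delta^-(P,Q)\le\delta$. Each distance is a constant or the value of one
prescribed cell.
\end{lemma}
\begin{proof}
Add $\lfloor t/2\rfloor$ to all lane numbers at time $t$. The first walker then
obeys $x_{t+1}=x_t+[a(t,x_t)\le\delta]$, the second obeys
$x'_{t+1}=x'_t+[a'(t,x'_t)\le\delta]$, and acceptance means $x_M+x'_M\ge M$.
Extend the first table by $a(2M-1-u,x)=a'(u,M-1-x)$ for $0\le u<M$. With
$t=2M-1-u$, the conditions $x_{t+1}+x'_u\ge M$ and $x_t+x'_{u+1}\ge M$ are
equivalent, because the two steps read the same value when $x_t+x'_u=M-1$. So
acceptance means $x_{2M}\ge M$. This is success of the walk in the
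$(M+1)\times M$ matrix $A_{i,j}=a(i+j,j)$.

Take points $p_0,\ldots,p_M$ and $q_0,\ldots,q_{2M}$. Put
$\dist(p_i,q_{2j+1})=A_{i,j}$, and let all other pairs of distinct points be at
distance $1$. This is a metric. The matrix in~\eqref{eq:matrix} is $A$ with each
column repeated, so $\delta^-(P,Q)=\theta(A)$.
\end{proof}

We may thus assume that the algorithm queries cells. A cell whose value has not
yet been fixed is made idle when it is queried.

\paragraph{Pins.}
Divide each table into $T$ \emph{slices}, each of $T$ consecutive pairs of steps.
In each slice we mark certain lanes as \emph{pins}. Whenever a maximal pin-free
interval of lanes contains $T/2$ queried cells of the slice, we pin their median
lane. Consider the sum, over these intervals, of the number of queried cells in
excess of $T/4$. A query raises it by at most $1$ and a pin lowers it by $T/4$.
Hence
\begin{equation}\label{eq:pins}
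\text{placing $\Pi$ pins takes at least $\Pi T/4$ queries.}
\end{equation}

\paragraph{Switches.}
A \emph{switch} on an interval $Y\subseteq[-\sqrt T,\sqrt T]$ is a nondecreasing
map $\psi$ of the real line that is the identity outside $Y$. If $\psi(x)\ge x$
for all $x$, the switch may be made \emph{conditional}, meaning that it is
applied only when $\delta$ is at least a chosen value $v$.

\begin{lemma}\label{lem:switch}
Suppose that a slice has no pin in $Y$ and no non-idle cell. We can fix its
remaining cells so that it applies any $2R$ given switches on $Y$ in succession,
each with an error of at most one lane.
\end{lemma}
\begin{proof}
At least $T/2$ pairs of steps have no queried cell in $Y$. Give
$\lceil2\sqrt T\rceil$ of them to each switch, and make all other cells idle.
Round $\psi$ to a nondecreasing map of the integers of $Y$ into themselves. In
each allotted pair, move every walker one lane toward its target, unless it has
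arrived. By monotonicity, two walkers can meet only when both have arrived, so
these demands never conflict. A conditional switch needs only moves to the
right, and we give the cells that cause them the value $v$.
\end{proof}

Such a slice is then \emph{used}, and no slice is used twice. Fix a negligible
number $\eta$ such that at most $\eta/(d+2)$ slices are ever used; this is
justified in Section~\ref{sec:analysis}.

\paragraph{Threads.}
We mostly work with the \emph{ideal} motion, in which the switches act exactly on
real positions. A family of \emph{threads} consists of ideal trajectories
$z_t(y)$, indexed by the points $y$ of an interval. They are strictly increasing
in $y$ and the same for all $\delta$ in the gap. Their \emph{spacing} at time
$t$ is the infimum of $(z_t(y')-z_t(y))/(y'-y)$ over $y<y'$.

The threads $[a,b)$ \emph{occupy} the lanes $[z_t(a),z_t(b))$, where a limit is
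taken at the right end of the family. A nondecreasing map of these threads into
themselves extends monotonically to a switch on the lanes that they occupy. We
may therefore describe switches and pins in thread coordinates.

\begin{lemma}\label{lem:error}
As long as the spacing is at least $T^{1/3}$, a walker that starts within one
lane of thread $y$ stays between the threads $y\pm T^{-1/3+o(1)}$, provided that
these belong to the family.
\end{lemma}
\begin{proof}
If the walker lies between the threads $y\pm e$ before a switch, then by
monotonicity it lies between the threads $y\pm(e+T^{-1/3})$ after it. The number
of switches is negligible.
\end{proof}

\paragraph{Operations on the gap.}
The gap is initially $[4/3,5/3)$. A \emph{fork} cuts it into half-open intervals
$G_1<\cdots<G_{R+1}$. It pushes the \emph{escape} $(G_1,\ldots,G_R)$ on a stack
and makes $G_{R+1}$ the gap. A \emph{drop} discards the top escape. An
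\emph{undo} pops the top escape and makes one of its $R$ parts the gap. At any
moment, a past event \emph{survives} unless it occurred strictly between a fork
and a matching undo that has already taken place.

Queries are answered only during \emph{ticks}. A tick consists of a fork, then
queries until $r_0/E^2$ new pins have been placed, and then an undo. There will
never be more than $d+1$ escapes on the stack, nor more than $d+1$ forks between
consecutive undos.

At a fork, one slice can serve as a \emph{selector}. Given disjoint intervals
$Y_1<\cdots<Y_{R+1}$ in $Y$, it maps $Y$ affinely onto $Y_i$ for
$\delta\in G_i$. It first maps $Y$ onto $Y_1$. Then, for $i=1,\ldots,R$, it maps
$Y_i$ onto $Y_{i+1}$ on the condition $\delta\ge\min G_{i+1}$. If instead
$Y_1>\cdots>Y_{R+1}$, a \emph{reverse selector} maps $Y_i$ affinely onto $Y$ for
$\delta\in G_i$. For $i=R,\ldots,1$ it maps $Y_{i+1}$ onto $Y_i$ on the same
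condition, and then it maps $Y_1$ onto $Y$.

\subsection{Guards}\label{sec:guard}

A \emph{box} consists of an interval of threads and a set of $\ell$ slices, not
necessarily consecutive. We call $\ell$ its \emph{length}; always
$\ell\ge r_0/(3E)$, so a tick places $o(\ell)$ pins. A pin is \emph{in} the box
if it lies in one of these slices, on a lane that the threads occupied when the
box was created. A guard is started in a box without pins, and the number of
pins placed in the box is its \emph{load}. The guard keeps control of the box
even after its load has become much larger than its length.

\begin{lemma}\label{lem:guard}
A guard can follow the forks made after its start, and the matching drops and
undos, provided that its load stays below $2s\ell$ and that the box receives
fewer than $\ell/20$ pins between any fork and a matching undo. It installs
switches only inside its box, in $O(1)$ slices per operation. At each undo it
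forbids at most $K$ of the $R$ parts.

At any moment outside a tick the guard can be \emph{closed}. This yields new
threads through the box, for the current gap, that agree with the old ones
before and after the box. If the load is $\nu$, they have these properties.
\begin{enumerate}
\item[(a)] Their spacing is smaller than the old spacing by at most a negligible
factor.
\item[(b)] If $\nu\le\ell/20$, this factor is at most $2$ after the first
$\nu+\eta$ and before the last $\nu+\eta$ slices of the box.
\item[(c)] Until $\ell/20$ further pins are placed in the box, it has an unused
slice in which any nondecreasing map of the new threads can be installed.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale the old threads to $[0,1)$ and number the slices $1,\ldots,\ell$. The
\emph{image} of $\delta$ at slice $t\le3\ell/4$ is the interval onto which the
guard's earlier switches map $[0,1)$, always affinely. Symmetrically, for
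$t\ge\ell/4$ we maintain a \emph{coimage}, an interval that the remaining
switches map affinely onto $[0,1)$. We describe only the images. Coimages are
treated in the same way at the same time, with time reversed, left and right
exchanged, and reverse selectors in place of selectors.

\emph{The state.} The guard stores a slice $\tau$, initially $0$, and its
counterpart at the other end. For each slice $t$ between them it stores an
interval $C_t$, the \emph{corridor}, and a count $\kappa_t$. Initially
$C_t=[0,1)$ and $\kappa_t=0$. A slice is \emph{available} if it is unused and
has no pin in $C_t$. We maintain three invariants, for $t\le3\ell/4$.
\begin{enumerate}
\item[(I1)] Slice $t$ maps $C_t$ affinely onto $C_{t+1}$, except at fewer than
$K$ \emph{junctions} in the first quarter. A junction maps $C_t$ affinely onto
the rightmost $1-1/(10K)$ fraction of $C_{t+1}$.
\item[(I2)] All values in the gap have the same image, a rightmost fraction of at
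least $2/3$ of $C_t$.
\item[(I3)] For each stacked escape, the images of its $R$ parts are consecutive
intervals of equal length. Their union, its \emph{ribbon}, lies in the left half
of the corridor saved at its fork, and has relative length at least $1/(2K^2)$
there. Ribbons are ordered from left to right by decreasing age, and lie to the
left of the image of the gap.
\end{enumerate}

\emph{The operations.} At a fork, advance $\tau$ to the first available slice and
install a selector there, on the image of the gap. It gives the leftmost $1/K^2$
fraction of the image to the ribbon and the rest to the new gap. Then save the
state. At a drop, do nothing. At an undo, restore the saved state; installed
switches of course remain. Let $D$ be the number of pins in the restored
corridor, and let $G_i$ be the chosen part. There are two cases.

If $D\le\ell/20$, the undo is \emph{partial}. Consider the slices of the first
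quarter that the guard has used since the fork or that have count $K-1$. Let $x$
be the $(d+2)$nd available slice after all of them. \emph{Narrow} each slice $t$
with $\tau<t\le x$: replace $C_t$ by the image of $G_i$, and increase $\kappa_t$
by one. Make $x$ a junction. Its switch also maps the older ribbons that lie in
the restored $C_x$, in order, onto intervals of relative length $1/K^2$ at the
left end. They fit because $(d+1)/K^2\le1/(10K)$.

If $D>\ell/20$, the undo is \emph{full}. In an available slice of the middle half,
map the image of $G_i$ onto its coimage, by a switch on their convex hull. Narrow
all slices, to the image before this switch and to the coimage after it.

In both cases, finish by advancing $\tau$ past the slices of count $K$. Let $D'$
be the number of pins that the narrowed slices had in the restored corridor. The
guard forbids $G_i$ if more than $D'/K$ of these pins would remain in the
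corridor. Different parts retain disjoint sets of pins, so at most $K$ parts are
forbidden.

After every undo the corridor has at most $\ell/20$ pins, and so the same holds
at every fork. Thus $D\le\ell/10$, and a full undo finds its slice. Also, no full
undo occurs between a fork and a matching partial undo, because all corridors in
between lie in the saved one.

\emph{The ends advance slowly.} Call a slice \emph{exceptional} if it is ever
used, or is one of the $d+2$ slices counted in a partial undo. There are at most
$\eta$ of these. We claim that a slice $t$ narrowed by a partial undo is
exceptional, or has a pin in the restored corridor, or has restored count $K-1$.
To see this, consider the first operation after the matching fork that uses a
slice of the first quarter beyond $t$. Until then $C_t$ and $\kappa_t$ are as
saved, and the rules pass over $t$ only for one of these three reasons.

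The corridors of the surviving undos are nested, so $\sum D'\le2\nu$ over these
undos. A partial one narrows at most $D'+\eta$ slices of count below $K-1$, and a
full one narrows at most $\ell\le20D'$ slices. Hence at most
$(40\nu+\eta^2)/(K-1)=o(\ell)$ slices have reached count $K-1$. Counts decrease
toward the middle, so these slices lie at the two ends.

A partial undo leaves $d+1$ available slices between the new $\tau$ and $x$. We
reserve them for the guard's forks before the next undo. So, after either kind of
undo, these forks take place among the slices just narrowed. Each slice that they
pass is exceptional or holds one of the at most $D'/K$ retained pins. Altogether
$\tau=o(\ell)$. By the claim, $x\le\ell/20+o(\ell)$, so $x$ lies in the first
quarter.

\emph{The invariants.} Beyond the slice $x$ of a partial undo, the restored
corridor has not been touched since the fork. Each remaining junction comes from
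a surviving undo that narrowed the first slice after $\tau$, whose count is below
$K$. This gives (I1).

Just after an undo, the image of the gap is the whole corridor at that first
slice. So its relative length is always at least
$(1-K^{-2})^{d+1}(1-1/(10K))^K\ge2/3$. This gives (I2), and also (I3) for a new
ribbon.

Now consider an older ribbon. At each slice, the corridor either still equals the
one saved with this ribbon, or has been narrowed into a younger ribbon and is
disjoint from it. Slices of the second kind form a prefix. So a new junction
either leaves the ribbon alone, or moves it to the left end of its saved corridor,
and then (I3) follows from (I1). The switch of a full undo avoids the older
ribbons. Indeed, they lie to the left of the image of $G_i$, which lies to the
left of its coimage.

\emph{Closing.} In an available slice of the middle half, map the image of the gap
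affinely onto its coimage. The box now acts as the identity. Each narrowing
shrinks the corridor by a factor of at most $2K^2R$, and a slice is narrowed at
most $K$ times. This gives (a). If $\nu\le\ell/20$, there has been no full undo,
and by the claim every slice ever narrowed or passed is pinned or exceptional.
Together with (I2), this gives (b). In the middle half the new threads lie in the
corridor, which gives (c).
\end{proof}

The reserved slices are exceptional, so they may be treated as used by everyone
else until they are released.

\subsection{Zones and zooms}\label{sec:zoom}

The adversary maintains a set of \emph{live} slices, the same in both tables. They
are divided, in order, into \emph{zones} $Z_{j_0},\ldots,Z_L$. Put
$U_j=Z_{j_0}\cup\cdots\cup Z_j$; we shall have $|U_j|\le(1+o(1))2^j$. Zone $Z_j$
is divided into \emph{blocks}. Each block consists of two \emph{halves} of
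$(1\pm o(1))2^j/(2E)$ live slices.

Each table has threads indexed by $[0,B)$. For an integer $b$, \emph{track} $b$
consists of the threads $[b,b+1)$. The first half of a block is divided into boxes
with threads $[2i,2i+2)$, and the second half into boxes with threads
$[2i-1,2i+1)\cap[0,B)$. Zone $Z_j$ has an integer \emph{floor}
$\varphi_j\le B/8$, below which its threads are not maintained. A box that meets
$[\varphi_j,B)$ is \emph{guarded}, \emph{closed} or \emph{broken}, and has a load.
There are $O(K^{14})$ boxes.

We keep the following properties. They refer to the current gap, and to the motion
that results from closing all guards.
\begin{enumerate}
\item[(T1)] The maintained threads are ideal trajectories, except inside broken
boxes.
\item[(T2)] Both walkers arrive at the first block between the threads
$B/2\pm o(1)$.
\item[(T3)] The final positions of thread $y$ in the first table and thread $y'$
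in the second sum to a positive multiple of $y+y'-B$.
\end{enumerate}

A block is \emph{clean} if all its boxes that meet $[\varphi_j,B)$ are guarded, in
both tables. Some blocks will be designated \emph{fan blocks}. The \emph{wear} of
a zone is
\[
(\text{number of its slices in fan blocks})+\frac1s\,(\text{total load})
+\lambda^4\,(\text{total length of broken boxes}).
\]
A box of length $\ell$ that meets $[\varphi_j,B)$ will lack a guard only if it is
in a fan block, is broken, or has load at least $s\ell$. So each block that is not
clean contributes at least about half its size to the wear.

The operation $\Zoom(j)$, of \emph{rank} $j$, renews $U_j$ inside a single track.
It then spreads this track out again in $Z_{j+1}$. For $j=L$, read $U_{L+1}$ as
$U_L$, build no fan, and regard all blocks as lying before the fan.
\begin{enumerate}
\item \emph{Choose a track.} Choose $b\in[B/4,3B/4)$ for the first table, and use
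$B-1-b$ for the second. The boxes of these tracks in $U_{j+1}$ must be unbroken
and have total load $O(s2^j/B)$. In each table, let $\psi_0$ map $[0,B)$ affinely
onto the chosen track.
\item \emph{Steer.} Close the guards of the first block. In an unused slice where
its boxes have no pin, map all threads $[B/4,3B/4)$ to the center of the track.
\item \emph{Fan out.} Choose $B$ blocks of $Z_{j+1}$ that are consecutive among
its clean blocks and lie beyond the first $1.1\cdot2^j$ live slices. These blocks,
and those between them, form the \emph{fan}. Close all guards up to its end. For
$y\in[\varphi_{j+1},B)$ and $0\le u\le B$, put
\[
\psi_u(y)=(1-u/B)\,\psi_0(y)+(u/B)\,y .
\]
In the $u$th chosen block, move old thread $\psi_{u-1}(y)$ to old thread
$\psi_u(y)$. This defines the new thread $y$. It is old thread $\psi_0(y)$ before
the fan, and old thread $y$ after it. The blocks of the fan become fan blocks.
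Each of their new boxes gets the total load of the old boxes met by its threads,
including its right endpoint. It is broken if one of those is, and closed
otherwise.
\item \emph{Delete slices.} For each block before the fan, let $\nu$ be the total
load of its four boxes that contain the chosen tracks. If $\nu$ exceeds a $1/K^2$
fraction of its size, delete the block. Otherwise, delete from each half its first
and last $\nu+\eta$ slices, its used slices, and those with a pin among the new
threads. Also delete the first block. The \emph{depth} of a slice is the number of
surviving zooms, including this one, for which it lies before or in the fan.
Finally, delete blocks of depth at least $K$ from the front, until none is left or
at least $2^j/40$ slices have been deleted in this way.
\item \emph{Rebuild.} For $i=\min\{j,L-1\},\ldots,j_0$, extend $U_i$ by blocks of
$Z_{i+1}$ until $|U_i|\ge2^i$, turning each half of an added block into a block.
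Set $\varphi_i=0$ for $i\le j$. In all blocks before the fan, create new boxes,
with load zero and new guards. These blocks are not fan blocks.
\end{enumerate}

Depth is nonincreasing in time and constant on each block. Initially all slices
are live and form $E$ blocks of $Z_L$, the threads are
$z_t(y)=\sqrt T\,(2y/B-1)$, and we perform Step~5 with $j=L$.

\begin{lemma}\label{lem:zoom}
Suppose that the zones below $Z_j$ have no wear, that $Z_i$ has wear at most
$2^i/500$ for $i=j,j+1$, that $|U_{j+1}|\ge1.9\cdot2^j$ if $j<L$, and that the
first block has load at most $r_0/E^2$ and no broken box. Then $\Zoom(j)$ can be
performed. It adds $O(2^j/\lambda^3)$ wear to $Z_{j+1}$, and it deletes
$O(2^j/K^2)$ slices for reasons other than depth.
\end{lemma}
\begin{proof}
A broken box of $Z_i$ has wear about $2^i/(2B)$, so broken boxes exclude at most
$B/50$ choices of $b$. Averaging over the remaining choices gives the load bound
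of Step~1. That bound gives the bound on deletions. The first block has far more
slices than pins, so Step~2 is possible.

In Step~3 we have $|\psi_u(y)-\psi_{u-1}(y)|<1$. So the first-half box containing
$\psi_{u-1}(y)$ and the second-half box containing $\psi_u(y)$ share a track
$i(y)$, which is nondecreasing in $y$. Move $\psi_{u-1}(y)$ to $i(y)+y/B$ in the
first half, and from there to $\psi_u(y)$ in the second. These maps are increasing
and stay within boxes, so Lemma~\ref{lem:guard}(c) provides them.

There are $\Omega(E)$ possible first blocks for the fan. Choose one at random. A
fixed block lies in the fan with probability $O(B/E)$. For each $u$, there is at
most one choice for which it is the $u$th chosen block, or lies between that block
and the next. In that event each of its old boxes meets $O(B/u)$ new boxes,
because $\psi_{u-1}$ and $\psi_u$ have slope at least $(u-1)/B$. So an old box
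meets $O(B\log B/E)=O(\lambda^{-3})$ new boxes in expectation, and some choice
adds only $O(2^j/\lambda^3)$ wear.

More than $2^j$ live slices remain before the fan, so Step~5 adds only renewed
blocks to $U_j$.
\end{proof}

Zone $Z_j$ becomes \emph{due} when its wear exceeds $2^j/1000$ or
$|U_j|<0.99\cdot2^j$. It stays due until the next zoom of rank at least $j$. The
operation $\Refresh(j)$ performs $\Zoom(j_0),\Zoom(j_0+1),\ldots$, until it has
performed $\Zoom(j)$ and no zone is due. Its zooms of rank above $j$ are called
\emph{extra}.

\subsection{The overall adversary}\label{sec:adv}

The adversary executes $\Run(d)$, defined recursively. At every undo it chooses a
part that no guard forbids; only $O(K^{15})=o(R)$ parts are forbidden.

$\Run(0)$ performs $\Refresh(j_0)$ and one tick. It then closes each guard whose
load has reached $s$ times its length, and performs $\Refresh(j_0)$ again.

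For $k\ge1$, $\Run(k)$ consists of $F/f$ \emph{groups}. A group begins with
$\Refresh(j_k+1)$. It then repeats the following \emph{trial} of level $k$, until
either $f$ trials have been checked or one has been undone.
\begin{enumerate}
\item Perform $\Refresh(j_{k-1}+\log E)$. Let $\varphi$ be the highest floor in
$U_{j_k+1}$. Choose a track $b\in(\varphi,\varphi+K^5]$, the same in both tables,
whose boxes in $U_{j_k+1}$ have total load $O(sr_k/K^5)$. Call these the
\emph{spare} boxes. Raise the floors in $U_{j_k+1}$ to $b+2$, and close the guards
of the boxes that now lie below them. These include the spare boxes.
\item Close the guards of the first block, and fork. In that block, install a
selector that maps $[0,B)$ onto the $i$th of $R$ equal parts of track $b$ for
$G_i$, $i\le R$, and onto $[B/4,3B/4)$ for $G_{R+1}$. Delete the block, and save
the description of $U_{j_k}$.
\item Execute $\Run(k-1)$.
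\item If Step~3 contained a zoom of rank $j_k$ or more, the trial is
\emph{cancelled}. Drop the escape and perform $\Refresh(j_k+1)$.
\item Otherwise, call a box of length $\ell$ beyond $U_{j_k}$ \emph{spoiled} if it
was guarded at the fork, and has since been closed or received at least $\ell/20$
pins. Add the total length of the spoiled boxes to the number of pins placed in
spare boxes since the fork. If the sum is at least $g_k=r_k/\lambda^7$, the trial
is \emph{checked}. Drop the escape.
\item If the trial is neither cancelled nor checked, it is \emph{undone}. Declare
the spoiled boxes broken, discard their guards and those of $U_{j_k}$, and restore
the saved description. Undo, choosing a part $G_i$ whose portion of track $b$ has
received at most $2g_k/R$ new pins. Perform Steps~3--5 of $\Zoom(j_k)$, with
$\psi_0$ mapping $[0,B)$ onto this portion. In Step~4 of the zoom, count the loads
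at the fork and the new pins in this portion only. Then perform $\Refresh(j_0)$.
\end{enumerate}
If the undone trial was preceded by $i$ checked trials in its group, the group
ends with $f-i$ plain calls to $\Run(k-1)$.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm that computes $\delta^-(P,Q)$ from distance queries,
for sequences with $N$ points in total in an arbitrary metric space, makes
$\Omega(N\log^2N/(\log\log N)^{23})$ queries in the worst case.
\end{theorem}

\subsection{Analysis and correctness}\label{sec:analysis}

Let $\Pi$ be the total number of pins. We may assume that $\Pi\le f^2T$, since
otherwise~\eqref{eq:pins} already gives the bound. The number of ticks is then
negligible. Only $L^{O(1)}$ slices are used between consecutive ticks, which
justifies the choice of $\eta$. The next three lemmas are proved together, by
induction along the execution.

\begin{lemma}\label{lem:span}
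At every moment, all but $O(T/\lambda^4)$ slices are live.
\end{lemma}
\begin{proof}
Let $S$ be the sum of $2^j$ over the surviving zooms, where $j$ is the rank. Let
$S'$ be the part of $S$ that comes from extra zooms. A zoom raises the depth of
$O(2^j)$ live slices. With Lemma~\ref{lem:zoom}, this shows that $O(S/K)$ slices
are deleted. It suffices to prove $S=O(dT)$.

The extra zooms of one refresh cost $O(2^j)$, where $Z_j$ is the highest zone that
was due. Since the previous surviving zoom of rank at least $j$, either $2^j/100$
slices were deleted or $2^j/1000$ wear was added to $Z_j$. Summed over all $j$,
the first cause accounts for $O((L-j_0)S/K)=O(S/\lambda^3)$.

For the second cause, pins add at most $\Pi/s$ wear, and surviving fans add
$O(S/\lambda^3)$. The boxes broken at the end of an undone trial add at most
$\lambda^4g_k=r_k/\lambda^3$, which we charge to its zoom of rank $j_k$. Fans and
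broken boxes created \emph{inside} an undone trial lie in $U_{j_k}$ (see the next
proof) and leave no wear. Hence
\begin{equation}\label{eq:extra}
S'=O(S/\lambda^3+\Pi/s).
\end{equation}

Let $e_k$ count the surviving calls to $\Run(k)$, and let $a_k$ count the
surviving cancelled trials of level $k$. Each such trial contains an extra zoom of
rank exactly $j_k$. This zoom survives, since it also cancels the trials of lower
level that contain it. Thus $\sum_ka_kr_k\le S'$. Moreover $e_d=1$ and
$e_{k-1}\le Fe_k+a_k$, so
\[
e_kr_{k+1}\le r_{d+1}+S'=fT+S'\qquad\text{for all }k.
\]
A group of level $k$ itself prescribes zooms of total cost $O(r_k)$, plus $O(r_k)$
per cancelled trial, because $Er_{k-1}\le r_k/f$. There are at most $e_kF/f$ such
groups. A call to $\Run(0)$ prescribes zooms of cost $O(r_0)$. Summing over the
levels gives
\[
S=O\bigl(d(T+S'/f)+S'\bigr)=O(dT+\lambda^2S').
\]
Substituting~\eqref{eq:extra}, and using $\lambda^2\Pi/s\le dT$, we get $S=O(dT)$.
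\end{proof}

\begin{lemma}\label{lem:legal}
All steps of the adversary can be performed.
\end{lemma}
\begin{proof}
\emph{Refreshes.} No zone is due after a refresh. From then until its next use in
a zoom, $Z_i$ receives wear from at most one tick, one undone trial and two fans.
This is $o(2^i)$ in total. Meanwhile $U_{i+1}$, unless it is rebuilt, loses at most
$2^i/20+o(2^i)$ slices before $\Zoom(i)$. The lower zones have just been renewed,
and the first block has seen at most one tick. So Lemma~\ref{lem:zoom} applies. By
Lemma~\ref{lem:span}, $Z_L$ never becomes due because of its size, so every refresh
ends.

If $\Zoom(i)$ leaves a live slice of depth at least $K$, its deletions make
$Z_{i+1}$ due. So all live depths are below $K$ after a refresh. They are always
below $2K$, because $L-j_0=o(K)$. A half that is kept loses an $O(1/K^2)$ fraction
of its slices per zoom, so the halves retain their stated sizes.

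\emph{Forks.} An undone trial of level $i$ breaks only boxes shorter than $g_i$.
These lie in $U_{j_i+\log E}$. A fan passes broken boxes on only within their zone,
and a block changes zones only when it is renewed. The refresh that starts a group
of level $k$ removes all broken boxes from $U_{j_k+1}$, and Step~1 of a trial
removes those created since then by lower levels. So $U_{j_k+1}$ has no broken box
at the fork. For the same reason, its floors come from at most $f$ trials of level
$k$, and they stay below $f(K^5+2)\le B/8$. No zone is due, so the total load in
$U_{j_k+1}$ is $O(sr_k)$, and a suitable track $b$ exists.

\emph{Undone trials.} The spare boxes were closed before the fork, so their threads
are trajectories for every part of the escape. No later switch of the trial touches
track $b$. Indeed, the guards that remain do not contain it, zooms choose tracks of
index at least $B/4$, and fans stay above the floor. Lower-level trials begin only
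after their zones have been renewed inside such a track.

All zooms in Step~3 had rank below $j_k$, so they changed only $U_{j_k}$. Beyond
$U_{j_k}$, a box closed before the fork is valid for the escape. A box guarded at
the fork is either spoiled or restored by Lemma~\ref{lem:guard}. Spoiled boxes, and
spare boxes with at least $\ell/20$ new pins, occur in only $O(E/\lambda^7)$ blocks
of $Z_{j_k+1}$. For the fan we use the other blocks that were clean before the
floors were raised. In these, Lemma~\ref{lem:guard}(c) also applies to the spare
boxes. The load counted in Step~4 of the zoom is $O(sr_k/K^5+g_k/R)=O(r_k/K^4)$.
So the proof and the bounds of Lemma~\ref{lem:zoom} hold for this zoom too.
\end{proof}

\begin{lemma}\label{lem:open}
Properties (T1)--(T3) hold outside ticks. If the algorithm stops before $\Run(d)$
ends, then two pairs of tables agree with all answers given and have different
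values of $\delta^-$.
\end{lemma}
\begin{proof}
Property (T1) holds by construction and by the preceding proof. Only $\Zoom(L)$
changes the final positions, and its use of tracks $b$ and $B-1-b$ preserves (T3).

For (T2), we bound the spacing outside broken boxes. It is initially $2\sqrt T/B$.
At any time that the walker has yet to pass, fewer than $2K$ zooms have changed it.
Each costs a factor of at most $BR$ for the change of threads, and a further factor
for closing a guard. The latter is at most $2$, except at the times excluded by
Lemma~\ref{lem:guard}(b), where it is negligible.

This exception affects a given time only once. Before a new guard is started on
the threads in question, Step~4 of a zoom deletes either the whole block or the
affected ends of its halves. This also holds for fan blocks, since they inherit
loads. Afterwards the affected time is no longer between the first and last slices
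of any half. So the spacing is always at least $T^{1/2-o(1)}$.

Step~2 of a zoom puts the walker on the new thread $B/2$. The selector of a trial
sends that thread to $B/2$ again, or to the center of a portion of track $b$, which
becomes thread $B/2$ if that portion is chosen. Now Lemma~\ref{lem:error} gives
(T2).

If the algorithm stops, end the current tick and perform $\Refresh(L)$. This adds
only $O(T)$ to $S$. No box now has a pin or is broken, and the new guards have
installed nothing. In the first live slice, send both walkers to thread $B/4$, or
send both to thread $3B/4$. Make all remaining cells idle. By (T3) and
Lemma~\ref{lem:error}, a value $\delta$ in the gap is rejected in the first case and
accepted in the second.
\end{proof}

\begin{lemma}\label{lem:cost}
If $\Run(d)$ ends, then $\Pi=\Omega(Tf^2/\lambda^7)$.
\end{lemma}
\begin{proof}
Define the \emph{score} of a call as the number of pins placed during it, plus
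$g_k$ for each checked trial of level $k$ within it, surviving or not.

We first show that the total score is $O(\Pi)$. The spare boxes of nested
uncancelled trials are disjoint, so a pin is counted in a spare box at most once.
For the spoiled boxes, consider a guarded box of length $\ell$ in $Z_j$. Let each
pin placed in it pay $20\min\{1,g_k/\ell\}$ to the current trial of every level $k$
with $j_k<j$. If its guard is closed because of its load, let the box pay
$\min\{\ell,g_k\}$ to each of these trials. Every checked trial then receives at
least $g_k$.

Since $F>3E$, at most one level has both $j_k<j$ and $g_k\ge\ell$. The payments to
the other levels form a geometric series. So a pin pays $O(1)$. A closure pays
$O(\ell)$, which we charge to the $s\ell$ pins that caused it.

Next, let $\sigma_k$ be the least score of a completed call to $\Run(k)$. A group
contains either $f$ checked trials or at least $f+1$ calls to $\Run(k-1)$. Hence
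\[
\sigma_k\ge\frac Ff\,\min\{f(\sigma_{k-1}+g_k),\ (f+1)\sigma_{k-1}\}.
\]
For $c_k=f\sigma_k/r_{k+1}$, this reads
\[
c_k\ge\min\{c_{k-1}+f/\lambda^7,\ (1+1/f)\,c_{k-1}\}.
\]
We have $c_0=f/(FE^2)\ge L^{-O(1)}$. The sequence increases, and it grows by a
factor of at least $1+1/f$ as long as it is below $f^2/\lambda^7$. Since
$(1+1/f)^d\ge2^{\lambda^2}$ exceeds every fixed power of $L$, we get
$c_d\ge f^2/\lambda^7$. Finally, $\sigma_d=Tc_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $T=\Theta(\sqrt N)$, and pad the sequences of Lemma~\ref{lem:reduce} to $N$
points by repeating their last points. By Lemma~\ref{lem:open}, a correct algorithm
cannot stop before $\Run(d)$ ends. By Lemma~\ref{lem:cost} and~\eqref{eq:pins}, it
makes $\Omega(T^2f^2/\lambda^7)$ queries. Here $f=\Theta(\log N/\lambda^8)$ and
$\lambda=\Theta(\log\log N)$.
\end{proof}

\section{Discussion}

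For deterministic algorithms in general metric spaces, computing the one-sided DFDS
costs a factor of $(\log N)^{2+o(1)}$ more than deciding it. The exact power of
$\log\log N$ remains open; we made no attempt to optimize the exponent $23$.

Two larger questions also remain. Our adversary chooses its tracks after seeing the
queries, so it gives no bound for randomized algorithms, and $O(N\log N)$ expected
time may be possible. Its distances are also far from planar.
Theorem~\ref{thm:upper} makes no use of geometry, and we do not know whether
coordinates in the plane allow a faster algorithm.

\begin{thebibliography}{99}
\small
\bibitem{BFKKS} R.~Ben Avraham, O.~Filtser, H.~Kaplan, M.~J. Katz and M.~Sharir,
The discrete and semicontinuous Fr\'echet distance with shortcuts via approximate
distance counting and selection, \emph{ACM Trans. Algorithms} 11(4) (2015). Also
arXiv:1310.5245.
\bibitem{CH} T.~M. Chan and Z.~Huang, Faster algorithms for reverse shortest path
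in unit-disk graphs and related geometric optimization problems: Improving the
shrink-and-bifurcate technique, \emph{Proc. 41st Sympos. Computational Geometry},
2025. Also arXiv:2504.06434.
\bibitem{Dal} J.~Dallant, An optimal deterministic algorithm for finding a strict
saddlepoint, arXiv:2607.22312, 2026.
\bibitem{DH} A.~Driemel and S.~Har-Peled, Jaywalking your dog: Computing the
Fr\'echet distance with shortcuts, \emph{SIAM J. Comput.} 42 (2013), 1830--1866.
\bibitem{FZ} G.~N. Frederickson and S.~Zhou, Optimal parametric search for path and
tree partitioning, arXiv:1711.00599, 2017.
\bibitem{HNC} Y.~Han, B.~Narahari and H.-A. Choi, Mapping a chain task to chained
processors, \emph{Inform. Process. Lett.} 44 (1992), 141--148.
\bibitem{KKSS} H.~Kaplan, M.~J. Katz, R.~Saban and M.~Sharir, The unweighted and
weighted reverse shortest path problem for disk graphs, \emph{Proc. 31st European
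Sympos. Algorithms}, 2023.
\bibitem{KSS} M.~J. Katz, R.~Saban and M.~Sharir, Efficient algorithms for the
bottleneck path problem in geometric graphs, arXiv:2608.04203, 2026.
\bibitem{KS} M.~J. Katz and M.~Sharir, Efficient algorithms for optimization
problems involving semi-algebraic range searching, arXiv:2111.02052, 2021.
\bibitem{Meg} N.~Megiddo, Applying parallel computation algorithms in the design of
serial algorithms, \emph{J. ACM} 30 (1983), 852--865.
\bibitem{WZ} H.~Wang and Y.~Zhao, Improved algorithms for distance selection and
related problems, \emph{Proc. 31st European Sympos. Algorithms}, 2023. Also
arXiv:2306.01073.
\end{thebibliography}
\end{document}
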